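\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\G{\mathbf{G}}
\newcommand\LL{\mathbf{L}}
\newcommand\M{\mathbf{M}}
\newcommand\g{\mathfrak{g}}
\newcommand\lie{\mathfrak{l}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Mat{\operatorname{Mat}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ch{\operatorname{char}}

\begin{document}

\title{Double word maps on semisimple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

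\begin{abstract}
We prove a version of Borel's dominance theorem for pairs of words. Let $w_1,w_2$ be non-commuting elements of a free group and let $\G$ be a semisimple algebraic group of rank $r$, in any characteristic. Then the values of $(w_1,w_2)$ are dense in a subvariety of $\G\times\G$ of codimension at most $3r/2$. If the Weyl group contains $-1$, the codimension is at most $r$, which is sharp, and it vanishes as soon as it vanishes for $\SL_2$. The pairs that are dominant on all such groups are thus characterized by a condition on three traces. This answers in part a question of Breuillard, Green, Guralnick and Tao, and it reduces the main step in their construction of strongly dense free subgroups to a dimension count.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}\label{sec1}

Let $F$ be a free group on $d\geq 2$ generators and let $\G$ be a connected semisimple algebraic group of rank $r$ over an algebraically closed field $k$. Borel \cite{borel-dom} proved in 1983 that every non-trivial element of $F$ induces a dominant map $\G^d\to\G$ (see also Larsen \cite{larsen}). A non-trivial element of a generic free subgroup of $\G$ is therefore itself generic, however long the word that defines it.

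Much less is known about two elements at a time. Breuillard, Green, Guralnick and Tao \cite{bggt} showed that a generic free subgroup is \emph{strongly dense}: any two non-commuting elements of it generate a Zariski-dense subgroup. Their argument left out type $C_2$ in characteristic $3$. That case was settled in \cite{bggt2}, where strong density is used to prove that random Cayley graphs of finite simple groups of bounded Lie rank are expanders. Breuillard, Guralnick and Larsen \cite{bgl} later constructed strongly dense subgroups over much smaller fields.

Behind these results lies a more basic question, posed as Problem 2 in \cite{bggt}. For which pairs $w=(w_1,w_2)$ of elements of $F$ is the \emph{double word map}
\[ w_\G:\G^d\to\G\times\G,\qquad x\mapsto (w_1(x),w_2(x)) \]
dominant? We measure the failure of dominance by the \emph{defect}
\[ \delta(\G):=2\dim\G-\dim\overline{w_\G(\G^d)}. \]

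The defect of a non-commuting pair can be positive. As observed in \cite{bggt}, one has $\delta(\G)\geq r$ whenever $w_1$ and $w_2$ lie in a subgroup generated by two conjugate elements. For $\SL_2$ there are further obstructions, since Horowitz \cite{horowitz} found non-conjugate words with identical traces. In the other direction, suppose that $\ch(k)=0$ and that $w_1,w_2$ are independent in the abelianization of $F$. Then differentiating at the identity gives $\delta(\G)=0$ (compare \cite{gr}). Bou-Rabee and Larsen \cite{bl} proved dominance for certain pairs in which $w_1$ is a surface relator. For an arbitrary non-commuting pair, Borel's theorem and strong density together give $\delta(\G)\leq\dim\G-r$, and we know of no better bound in the literature.

Our main result is that the defect is never much larger than in the example of two conjugate words.

\begin{theorem}[Almost dominance]\label{main}
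Let $w_1,w_2\in F$ be non-commuting words and let $\G$ be a semisimple group of rank $r$ over an algebraically closed field of any characteristic. Then
\[ \delta(\G)\leq\tfrac32 r. \]
Moreover $\delta(\G)\leq r$ in each of the following cases:
\begin{enumerate}
\item the Weyl group of $\G$ contains $-1$;
\item $w_1$ and $w_2$ do not both lie in $[F,F]$;
\item $w_{\SL_2}$ is dominant.
\end{enumerate}
\end{theorem}

The Weyl group contains $-1$ exactly when $\G$ has no simple factor of type $A_n$ with $n\geq2$, of type $D_{2n+1}$, or of type $E_6$. For these groups the proof also identifies the pairs for which Borel's theorem holds without loss.

\begin{theorem}[Reduction to $\SL_2$]\label{reduction}
Let $w_1,w_2\in F$ be non-commuting words and let $k$ be algebraically closed. The following are equivalent.
\begin{enumerate}
\item The functions $\tr w_1$, $\tr w_2$, $\tr w_1w_2$ on $\SL_2^d$ are algebraically independent over $k$.
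\item $w_{\SL_2}$ is dominant.
\item $w_\G$ is dominant for every semisimple $\G$ over $k$ whose Weyl group contains $-1$.
\end{enumerate}
If $\ch(k)=0$, these conditions also imply dominance in types $D_{2n+1}$ and $A_{2^j-1}$. They then imply $\delta(E_6)\leq2$ and $\delta(\SL_n)\leq 2\log_2 n$ as well.
\end{theorem}

Some comments are in order. Neither theorem requires the rank to be large, and neither involves the length of the words. For example, every non-commuting pair has image of dimension at least $488$ in the $496$-dimensional variety $E_8\times E_8$, where the earlier bound was $256$. In case (1) of Theorem \ref{main}, every non-commuting pair in a subgroup generated by two conjugate elements has defect exactly $r$.\vspace{3pt}

Condition (1) of Theorem \ref{reduction} is easy to test. When $d=2$ and $\ch(k)=0$, the three traces are integer polynomials in the Fricke coordinates $\tr a$, $\tr b$, $\tr ab$, and the condition says that their $3\times3$ Jacobian determinant is not zero. In Proposition \ref{counting} we give a sufficient condition, valid in every characteristic, that only involves counting letters. It yields dominant pairs arbitrarily deep in the derived series of $F$.\vspace{3pt}

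These results do not solve Problem 2 of \cite{bggt} completely. Consider a pair that fails on $\SL_2$ but does not lie in a subgroup generated by two conjugates. We bound its defect in higher rank, but we do not decide whether it is zero. Likewise, in type $E_6$ and in most groups of type $A$, dominance on $\SL_2$ gives us only a small defect.\vspace{6pt}

Here is the idea of the proof, which occupies Sections \ref{sec2} and \ref{sec3}. Like Borel, we pass to subgroups of maximal rank. A subgroup $\LL$ of maximal rank meets almost every conjugacy class of $\G$, but almost no pair is conjugate into $\LL$. So we must also control the directions normal to $\LL$, and these are governed by the Fox Jacobian of $w$ with coefficients in $\g/\lie$. We choose $\LL$ so that $\g/\lie$ is built from copies of the standard module of a root subgroup $\SL_2$. Everything then depends on one $4\times 2d$ matrix having rank $4$.

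A ping-pong argument shows that this rank is at least $3$. On the other hand the matrix is made of $2\times2$ blocks lying in a division ring, so its rank is even. The same division ring, together with Tsen's theorem, shows that $\delta(\SL_2)\leq1$. The use of division algebras in this subject goes back to Deligne and Sullivan \cite{ds} and to Borel \cite{borel-dom}.\vspace{6pt}

We now state two consequences. As in \cite{bggt}, a subset of an irreducible variety over an uncountable field is \emph{generic} if its complement lies in a countable union of proper closed subvarieties.

\begin{corollary}[Pairs in a generic free subgroup]\label{generic}
Suppose that $k$ is uncountable. Let $Z\subset\G\times\G$ be a countable union of closed subvarieties, each of codimension greater than $3r/2$. Then for generic $\rho\in\Hom(F,\G)$, no non-commuting pair of elements of $\rho(F)$ lies in $Z$.
\end{corollary}

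In a simple group, the pairs that lie in a proper semisimple subgroup of maximal rank have codimension at least $2r$. So Corollary \ref{generic} replaces the case-by-case study of degenerations in \cite[\S3]{bggt}, and it needs no exception for $C_2$ (see Section \ref{sec5}). The authors of \cite{bggt} anticipated that progress on their Problem 2 would have such an effect.

The second consequence is an analogue for pairs of Larsen's theorem \cite{larsen} that word maps on finite simple groups have large image.

\begin{corollary}[Finite groups of Lie type]\label{finite}
Let $\G$ be a split semisimple group scheme over $\Z$ and let $w_1,w_2\in F$ be non-commuting words. Let $\kappa$ be an integer that bounds $\delta(\G)$ in every characteristic, for instance $\kappa=\lfloor 3r/2\rfloor$. There is a constant $C=C(w,\G)$ such that, for every prime power $q$, every $S\subset\G(\F_q)^2$ and uniformly random $x\in\G(\F_q)^d$,
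\[ \mathbb{P}\big(w_\G(x)\in S\big)\leq C\Big(\frac1q+q^{\kappa}\frac{|S|}{|\G(\F_q)|^2}\Big). \]
In particular $(w_1,w_2)$ takes $\gg_{w,\G} q^{-\kappa}|\G(\F_q)|^2$ values on $\G(\F_q)$.
\end{corollary}

Two questions remain open to us.\vspace{6pt}

\noindent\emph{Problem 1.} Is $\delta(\G)\leq r$ for all $\G$ and all non-commuting pairs? Does dominance on $\SL_2$ imply dominance on every semisimple group? The first undecided case of both questions is $\SL_3$. In characteristic zero, Theorem \ref{char0} reduces the second question to the groups $\SL_p$ with $p$ an odd prime.\vspace{6pt}

\noindent\emph{Problem 2.} Suppose that $\G$ is simple of rank at least $2$. Must a pair with positive defect lie in a subgroup generated by two conjugate elements? For $\SL_3$ this is closely related to the question of trace-equivalent words discussed by Lawton, Louder and McReynolds \cite{llm}.

\section{The defect of a double word map}\label{sec2}

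From now on $w=(w_1,w_2)$ is a fixed pair of non-commuting words in the free generators $x_1,\dots,x_d$. Algebraic groups are affine, reduced and connected, and we identify $\G^d$ with $\Hom(F,\G)$.

The definition of $\delta$ makes sense for any such group. The defect is additive on direct products. It is unchanged by isogenies, since an isogeny maps one image onto the other with finite fibres. For the multiplicative group, $2-\delta(\Gm)$ is the rank of the $2\times d$ matrix of exponent sums of $w_1$ and $w_2$. Thus $\delta(\Gm)\leq2$, with equality exactly when both words lie in $[F,F]$.

Let $\Phi$ be an irreducible root system. Write $\theta$ for its highest root and $\theta^\perp$ for the system of roots orthogonal to $\theta$. Define $s(\Phi)$ recursively by $s(\Phi)=1+s(\theta^\perp)$, where $s$ is additive over irreducible components and $s(\emptyset)=0$. This is the number of roots in Kostant's cascade \cite{kostant}. The values are as follows.\vspace{6pt}

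\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$\Phi$ & $\theta^\perp$ & $s(\Phi)$\\
\hline
$A_r$, $r\geq1$ & $A_{r-2}$ & $\lceil r/2\rceil$\\
$B_r$, $r\geq2$ & $A_1\times B_{r-2}$ & $r$\\
$C_r$, $r\geq3$ & $C_{r-1}$ & $r$\\
$D_r$, $r\geq4$ & $A_1\times D_{r-2}$ & $2\lfloor r/2\rfloor$\\
$E_6$ & $A_5$ & $4$\\
$E_7$ & $D_6$ & $7$\\
$E_8$ & $E_7$ & $8$\\
$F_4$ & $C_3$ & $4$\\
$G_2$ & $A_1$ & $2$\\
\hline
\end{tabular}
\end{center}\vspace{6pt}

\noindent Here $B_1=A_1$, $C_2=B_2$, $D_2=A_1\times A_1$ and $D_3=A_3$, and a system of non-positive index is empty. In all cases $s\geq r/2$, and $s=r$ exactly when the Weyl group contains $-1$.

Both theorems of the introduction come from the following inequality.

\begin{theorem}\label{inequality}
Let $\G$ be semisimple of rank $r$ with root system $\Phi$, and put $s=s(\Phi)$. Then
\[ \delta(\G)\leq s\,\delta(\SL_2)+(r-s)\,\delta(\Gm). \]
\end{theorem}

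The argument has four steps.\vspace{6pt}

\emph{Step 1:} linearization. Let $M$ be a finite-dimensional rational module for an algebraic group $\LL$, and let $\rho\in\LL^d$. A \emph{cocycle} is a map $c:F\to M$ with $c(gh)=c(g)+\rho(g)c(h)$. Its values on the generators can be chosen freely and determine it. We obtain a linear map
\[ J_M(\rho):M^d\to M^2,\qquad (c(x_1),\dots,c(x_d))\mapsto(c(w_1),c(w_2)). \]
This is the \emph{Fox Jacobian} of $w$. It is a $2\times d$ block matrix, and each block is an integer combination of the operators $\rho(g)$, $g\in F$.

If $\rho(x_j)$ is deformed to $(1+\varepsilon c(x_j))\rho(x_j)$ with $\varepsilon^2=0$, then $\rho(g)$ is deformed to $(1+\varepsilon c(g))\rho(g)$, where $c$ is a cocycle for the adjoint action. So, after identifying tangent spaces with $\g$ by right translation,
\begin{equation}\label{differential}
d_\rho w_\G=J_\g(\rho).
\end{equation}

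\begin{definition}
An $\LL$-module $M$ is \emph{unobstructed} if $J_M(\rho)$ is surjective for some $\rho\in\LL^d$.
\end{definition}

The map $J_M(\rho)$ is then surjective for all $\rho$ in a dense open subset of $\LL^d$. We will use two formal properties.

\begin{itemize}
\item[(a)] An extension of unobstructed modules is unobstructed. Indeed the Jacobian is block triangular, and two dense open subsets of $\LL^d$ meet.
\item[(b)] If the pull-back of $M$ under a homomorphism $\LL'\to\LL$ is unobstructed, then so is $M$.
\end{itemize}

\emph{Step 2:} the group $\SL_2$. This is the only step that uses the hypothesis on the words. We state its outcome here and prove it in Section \ref{sec3}.

\begin{proposition}\label{key}
Let $w_1,w_2\in F$ be non-commuting words.
\begin{enumerate}
\item The standard two-dimensional module of $\SL_2$ is unobstructed.
\item $\delta(\SL_2)\leq1$, and $\delta(\SL_2)=0$ if and only if $\tr w_1$, $\tr w_2$, $\tr w_1w_2$ are algebraically independent.
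\end{enumerate}
\end{proposition}

\emph{Step 3:} passage to a subgroup. A word map may be inseparable in positive characteristic. We therefore use the differential only in the normal directions, and otherwise argue with dimensions of fibres.

\begin{lemma}\label{subgroup}
Let $\LL$ be a closed connected subgroup of $\G$, with Lie algebra $\lie$. If the $\LL$-module $\g/\lie$ is unobstructed, then $\delta(\G)\leq\delta(\LL)$.
\end{lemma}

\begin{proof}
Put $e=\dim\G-\dim\LL$. Choose $\rho\in\LL^d$ so that $J_{\g/\lie}(\rho)$ is surjective, and so that the fibre of $w_\LL$ through $\rho$ has local dimension $(d-2)\dim\LL+\delta(\LL)$ at $\rho$. This is possible because each condition holds on a dense open subset of $\LL^d$.

By \eqref{differential}, the first condition says that $w_\G$ is transverse at $\rho$ to the smooth subvariety $\LL^2\subset\G^2$. Hence $Y:=w_\G^{-1}(\LL^2)$ is smooth at $\rho$, of dimension $d\dim\G-2e$. It contains the smooth variety $\LL^d$, of dimension $d\dim\G-de$. Near $\rho$, therefore, $\LL^d$ is cut out in $Y$ by $(d-2)e$ equations.

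Let $X$ be the fibre of $w_\G$ through $\rho$. Then $X\subset Y$, and $X\cap\LL^d$ is the fibre of $w_\LL$ through $\rho$. By Krull's principal ideal theorem,
\[ \dim_\rho X\leq\dim_\rho(X\cap\LL^d)+(d-2)e=(d-2)\dim\G+\delta(\LL). \]
On the other hand, every component of a non-empty fibre of $w_\G$ has dimension at least
\[ d\dim\G-\dim\overline{w_\G(\G^d)}=(d-2)\dim\G+\delta(\G). \]
The lemma follows.
\end{proof}

\emph{Step 4:} the highest root. We now choose the subgroup.

\begin{lemma}\label{highest}
Let $\G$ be simple of rank $r$. Let $\G'$ be a semisimple group with root system $\theta^\perp$, and let $r'$ be its rank. Then
\[ \delta(\G)\leq\delta(\SL_2)+\delta(\G')+(r-1-r')\,\delta(\Gm). \]
The last term vanishes unless $\G$ is of type $A_r$ with $r\geq2$.
\end{lemma}

\begin{proof}
Fix a maximal torus $T$. The root $\theta$ is long, so $\langle\alpha,\theta^\vee\rangle\in\{0,\pm1\}$ for every root $\alpha\neq\pm\theta$. Hence
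\[ \Psi:=\{\pm\theta\}\cup\theta^\perp \]
is the set of roots on which $\theta^\vee$ is even, and is a closed subsystem of $\Phi$. In every characteristic, $T$ and the root subgroups for $\Psi$ generate a connected reductive group $\LL$ with root system $\Psi$ \cite[Theorem 13.6]{mt}. This group is isogenous to $\SL_2\times\G'\times\Gm^{r-1-r'}$.

Let $\SL_2\to\LL$ be the homomorphism attached to $\theta$. The $T$-weights of $\g/\lie$ are the roots outside $\Psi$. So every weight of $\SL_2$ on $\g/\lie$ is $\pm1$, and every composition factor is the standard module. By Proposition \ref{key}(1) and properties (a) and (b), the $\LL$-module $\g/\lie$ is unobstructed. Now apply Lemma \ref{subgroup}. The final assertion can be read off from the table.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inequality}]
Both sides are additive and invariant under isogeny, so we may assume that $\G$ is simple. By induction on the rank,
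\[ \delta(\G')\leq(s-1)\,\delta(\SL_2)+(r'-s+1)\,\delta(\Gm). \]
Insert this in Lemma \ref{highest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\delta(\SL_2)\leq1$ and $\delta(\Gm)\leq2$. So Theorem \ref{inequality} gives $\delta(\G)\leq2r-s\leq3r/2$. In case (1) we have $s=r$. In case (2) we have $\delta(\Gm)\leq1$. In case (3) the bound is at most $2(r-s)$. Each of these gives $\delta(\G)\leq r$.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem \ref{reduction}]
Conditions (1) and (2) are equivalent by Proposition \ref{key}(2). Theorem \ref{inequality} with $s=r$ shows that (2) implies (3), and (2) is a special case of (3).
\end{proof}

The assertions of Theorem \ref{reduction} about characteristic zero are proved in Section \ref{sec4}.\vspace{6pt}

\noindent\emph{Remark.} Steps 1, 3 and 4 apply unchanged to tuples of any length. So Theorem \ref{inequality} holds for every tuple of words for which the standard module of $\SL_2$ is unobstructed. A condition of this kind also appears in $3$-manifold topology, in the twisted homology products of Agol and Dunfield \cite{ad}.

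\section{The group $\SL_2$ and the affine plane}\label{sec3}

In this section we prove Proposition \ref{key}. Let $K$ be the function field of $\SL_2^d$ over $k$, and let $\rho:F\to\SL_2(K)$ be the generic representation. Let $R\subset\Mat_2(K)$ be the $k$-linear span of $\rho(F)$. It is a $k$-algebra.

The first lemma is the version for $\SL_2$ of Amitsur's theorem that generic matrices generate a domain (see \cite{rowen}). We include the short proof.

\begin{lemma}\label{division}
There is a division ring $D$ with $R\subset D\subset\Mat_2(K)$. It contains the scalar matrices $\tr\rho(g)$ for all $g\in F$.
\end{lemma}

\begin{proof}
We first show that every non-zero $u\in R$ has $\det u\neq0$. Choose a quaternion division algebra $Q$ whose centre $K_0$ contains $k$. For instance, let $\sigma$ exchange the two variables of $k(u_1,u_2)$, and take the skew field of fractions of the twisted polynomial ring $k(u_1,u_2)[X;\sigma]$.

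Identify $Q\otimes_{K_0}\overline{K_0}$ with $\Mat_2(\overline{K_0})$. The elements of reduced norm one in $Q$ are the $K_0$-points of a form of $\SL_2$. Since $K_0$ is infinite, they are Zariski dense in $\SL_2(\overline{K_0})$ \cite[Corollary 18.3]{borel-book}. The entries of $u$ are regular functions on $\SL_2^d$. So $u$ takes a non-zero value at some $d$-tuple of elements of norm one. That value lies in $Q$, hence is invertible, and so $\det u\neq0$.

The adjugate map $u\mapsto\bar u=\tr(u)-u$ is linear and sends $\rho(g)$ to $\rho(g^{-1})$. It therefore preserves $R$. Hence $R$ contains the scalars $\tr u=u+\bar u$ and $\det u=u\bar u$. Let $D$ be the ring of quotients $z^{-1}u$, where $u\in R$ and $z$ is a non-zero scalar matrix in $R$. If $u\neq0$, then $z^{-1}u$ has the inverse $(\det u)^{-1}z\bar u\in D$.
\end{proof}

Next we need an action of $F$ on an affine plane in which no two non-commuting elements have a common fixed point. Over the real numbers such an action was constructed by Sat\^o \cite{sato}. The following construction works in every characteristic.

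\begin{lemma}\label{plane}
There are a three-dimensional representation $E$ of $F$ over $k(t)$ and a two-dimensional subrepresentation $V\subset E$ with the following properties.
\begin{enumerate}
\item $F$ acts trivially on $E/V$, and acts on $V$ faithfully and with determinant one.
\item No non-zero vector of $E$ is fixed by two non-commuting elements of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
To the $2d$ letters $x=x_j^{\pm1}$ assign distinct elements $\alpha_x\in k$, and put
\[ v_x=(1,\alpha_x,\alpha_x^2),\qquad v_0=(0,0,1). \]
Any three of these $2d+1$ vectors are linearly independent. Let the letter $x$ act on $k(t)^3$ by
\[ v_x\mapsto t\,v_x,\qquad v_0\mapsto v_0,\qquad v_{x^{-1}}\mapsto t^{-1}v_{x^{-1}}. \]
The operators assigned to $x$ and $x^{-1}$ are mutually inverse, so this is an action of $F$. Let $E$ be the dual representation, and let $V\subset E$ be the annihilator of $v_0$. Then $F$ acts trivially on $E/V$ and with determinant one on $V$.

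We expand in decreasing powers of $t$. The letter $x$ acts on $k(t)^3$ as $tP_x+O(1)$, where $P_x$ is the projection onto the line of $v_x$ along the plane spanned by $v_0$ and $v_{x^{-1}}$. If $y\neq x^{-1}$, then $P_xv_y$ is a non-zero multiple of $v_x$. So for a reduced word $h=y_1\cdots y_n$ with $n\geq1$,
\begin{equation}\label{leading}
(h-1)v_{y_n}=t^n\big(\gamma\,v_{y_1}+O(t^{-1})\big)\qquad\text{for some }\gamma\in k^\times.
\end{equation}
This vector is not a multiple of $v_0$. Hence $h$ acts non-trivially on $k(t)^3/\langle v_0\rangle=V^*$, which proves (1).

For (2), suppose that $p\in E$ is fixed by non-commuting elements $g_1,g_2$. A non-trivial element $g\in F$ fixes two ends $g^{\pm\infty}$ of the Cayley tree, and two elements with the same pair of ends commute. So we can choose three distinct ends among $g_1^{\pm\infty}$ and $g_2^{\pm\infty}$. The three lines joining them in pairs meet at a vertex. After conjugating $g_1,g_2$ and translating $p$, we may assume that this vertex is the identity.

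The three ends are now infinite reduced words with distinct first letters. So suitable powers $h_1,h_2,h_3$ of $g_1^{\pm1},g_2^{\pm1}$ also begin with three distinct letters. The three vectors \eqref{leading} attached to $h_1,h_2,h_3$ have linearly independent leading coefficients, and so they span $k(t)^3$. The linear form $p$ is fixed by each $h_i$, and therefore vanishes on all three vectors. Hence $p=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(1)]
Consider the Fox Jacobian of the standard module at the generic point $\rho$. It is a $2\times d$ matrix with entries in the division ring $D$. Row and column operations over $D$ bring it to a form with $0$, $1$ or $2$ identity blocks and all other blocks zero. As a $4\times2d$ matrix over $K$, it therefore has rank $0$, $2$ or $4$.

Now take $E$ and $V$ from Lemma \ref{plane}. For each $p\in E$, the formula $c_p(g)=gp-p$ defines a cocycle with values in $V$. By part (2) of the lemma, the linear map
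\[ E\to V^2,\qquad p\mapsto(c_p(w_1),c_p(w_2)) \]
is injective. Its image lies in the image of the Fox Jacobian. So the Jacobian has rank at least $3$ at the $k(t)$-point of $\SL_2^d$ given by $V$.

The generic rank is thus at least $3$, and being even it equals $4$. It is attained on a dense open subset of $\SL_2^d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(2)]
Put $A=\rho(w_1)$ and $B=\rho(w_2)$. Let $K_1=k(\tr A,\tr B,\tr AB)$, a central subfield of $D$, and let $\tau$ be its transcendence degree over $k$. The Cayley--Hamilton theorem and the identity
\[ AB+BA=(\tr B)A+(\tr A)B+\tr AB-\tr A\,\tr B \]
show that $D_1:=K_1+K_1A+K_1B+K_1AB$ is a subalgebra of $D$. It is a finite-dimensional domain over $K_1$, hence a division algebra. It is not commutative, because $\rho$ is faithful by Lemma \ref{plane}(1).

By Tsen's theorem, a field of transcendence degree at most one over $k$ has trivial Brauer group \cite[II.3]{serre}. Applying this to the centre of $D_1$ gives $\tau\geq2$.

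Let $Y\subset\SL_2^2$ be the closure of the image of $w_{\SL_2}$. The three traces map $Y$ dominantly to a variety of dimension $\tau$. The element $AB-BA$ of $D$ is non-zero, hence invertible. So a general point of $Y$ is a pair with no common eigenvector, and its conjugacy class has dimension $3$. The traces are constant on this class, and $Y$ is invariant under conjugation. Therefore $\dim Y\geq\tau+3$, that is,
\[ \delta(\SL_2)\leq3-\tau\leq1. \]
In particular $\tau=3$ implies dominance. The converse holds because $\tr a$, $\tr b$, $\tr ab$ are algebraically independent on $\SL_2^2$.
\end{proof}

We finish this section with the combinatorial criterion mentioned in the introduction. Let $F=\langle a,b\rangle$. If $h$ is conjugate to $a^{m_1}b^{n_1}\cdots a^{m_l}b^{n_l}$, with $l\geq1$ and all exponents non-zero, put
\[ \nu(h)=\Big(l,\ \sum_i|m_i|,\ \sum_i|n_i|\Big). \]
For conjugates of $a^m$ put $\nu=(0,|m|,0)$, and for conjugates of $b^n$ put $\nu=(0,0,|n|)$. The fact that traces detect these counts goes back to Horowitz \cite{horowitz}.

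\begin{proposition}\label{counting}
Suppose that $\langle w_1,w_2\rangle$ contains three elements whose vectors $\nu$ are linearly independent. Then the conditions of Theorem \ref{reduction} hold in every characteristic.
\end{proposition}

\begin{proof}
Specialize to
\[ a=\begin{pmatrix}\alpha&X\\0&\alpha^{-1}\end{pmatrix},\qquad b=\begin{pmatrix}\beta&0\\1&\beta^{-1}\end{pmatrix}, \]
where $X,\alpha,\beta$ are indeterminates. Write $[m]_\alpha=(\alpha^m-\alpha^{-m})/(\alpha-\alpha^{-1})$. The non-zero off-diagonal entries of $a^m$ and $b^n$ are $X[m]_\alpha$ and $[n]_\beta$. So the trace of $a^{m_1}b^{n_1}\cdots a^{m_l}b^{n_l}$ has degree $l$ in $X$, with leading coefficient $\prod_i[m_i]_\alpha[n_i]_\beta$.

Order monomials lexicographically by their degrees in $X,\alpha,\beta$. If $h\neq1$ and $\nu(h)=(l,m,n)$, then $\tr h$ has leading term $\pm X^l\alpha^{m-l}\beta^{n-l}$. This also holds when $l=0$. Laurent polynomials whose leading exponents are linearly independent are algebraically independent. So the three given elements have algebraically independent traces.

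Finally, $\rho(h)\in D_1$ for every $h\in\langle w_1,w_2\rangle$, so these traces lie in $K_1$. Hence $\tau=3$.
\end{proof}

\noindent\emph{Example.} Take $w_1=aba^{-1}b^{-1}$ and $w_2=a^2b^3a^{-2}b^{-3}$. Then $w_1^{-1}w_2$ is conjugate to $ab^{-1}ab^3a^{-2}b^{-2}$. The vectors $\nu$ of these three words are $(2,2,2)$, $(2,4,6)$ and $(3,4,6)$, and they are independent. So this pair of commutators is dominant on every group whose Weyl group contains $-1$, in every characteristic. Its $j$-fold composite with itself is again dominant, and consists of words in the $j$th derived subgroup of $F$.

\section{Characteristic 0 and finite fields}\label{sec4}

In characteristic zero a dominant map is generically smooth. By \eqref{differential}, $\delta(\G)=0$ then implies that the adjoint module of $\G$ is unobstructed. This lets us apply Lemma \ref{subgroup} to subgroups of smaller rank. The next theorem contains the remaining assertions of Theorem \ref{reduction}.

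\begin{theorem}[Characteristic $0$]\label{char0}
Suppose that $\ch(k)=0$.
\begin{enumerate}
\item If $\delta(\SL_m)=0$, then $\delta(\SL_{mn})\leq\delta(\SL_n)$ for all $n$.
\item If $\delta(\SL_2)=0$, then the defect vanishes in types $A_{2^j-1}$ and $D_n$. Moreover
\[ \delta(E_6)\leq\delta(\SL_3)\leq2\qquad\text{and}\qquad\delta(\SL_n)\leq2\log_2n. \]
\item The pair $w$ is dominant on every semisimple group if and only if it is dominant on $\SL_p$ for every prime $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\LL$ be the image of $\SL_m\times\SL_n$ in $\SL_{mn}$ under the tensor product. Then $\g/\lie\cong\mathfrak{sl}_m\otimes\mathfrak{sl}_n$. As an $\SL_m$-module this is a direct sum of adjoint modules, so it is unobstructed. Lemma \ref{subgroup} gives
\[ \delta(\SL_{mn})\leq\delta(\SL_m)+\delta(\SL_n)=\delta(\SL_n). \]

(2) By part (1), the defect of $\SL_{2^j}$ is zero. Repeated use of Lemma \ref{highest} reduces type $D_n$ to $D_2=A_1\times A_1$ or to $D_3=A_3$, and both have defect zero. The same lemma and part (1) give
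\[ \delta(E_6)\leq\delta(\SL_6)\leq\delta(\SL_3)\leq\delta(\Gm)\leq2. \]

For general $n$, write $n=n_1+\dots+n_b$ as a sum of distinct powers of $2$. Let $\LL\subset\SL_n$ be the block diagonal subgroup with these block sizes. Then $\g/\lie$ is the direct sum of the modules $\Hom(k^{n_i},k^{n_j})$ with $i\neq j$.

Fix one such summand. At least one of $n_i,n_j$ is even. Let $\SL_2$ act on that block by a sum of standard modules, and trivially on the other blocks. The summand then becomes a sum of standard modules, so it is unobstructed. Hence $\g/\lie$ is unobstructed, and
\[ \delta(\SL_n)\leq\delta(\LL)=(b-1)\,\delta(\Gm)\leq2\log_2n. \]

(3) Suppose that $w$ is dominant on every $\SL_p$. By part (1) it is dominant on every $\SL_n$. For a simple group of any other type the torus term in Lemma \ref{highest} is absent, and we conclude by induction on the rank. The converse is trivial.
\end{proof}

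\begin{proof}[Proof of Corollary \ref{finite}]
Regard $w_\G:\G^d\to\G^2$ as a morphism of schemes over $\Z$, and let $N$ be the relative dimension of $\G$. Let $\Omega\subset\G^d$ be the set of points at which the fibre of $w_\G$ has local dimension at most $(d-2)N+\kappa$. This set is open, by Chevalley's semicontinuity theorem. By the choice of $\kappa$, it meets every fibre of $\G^d\to\operatorname{Spec}\Z$. These fibres are irreducible, so the complement of $\Omega$ has dimension less than $dN$ in every characteristic.

We use the elementary upper bound of Lang and Weil \cite[Lemma 1]{lw} in the following form. For a fixed morphism of schemes of finite type over $\Z$, a fibre of dimension at most $j$ over an $\F_q$-point has $O(q^j)$ points over $\F_q$. It follows that $O(q^{dN-1})$ points of $\G(\F_q)^d$ lie outside $\Omega$. It also follows that each element of $S$ has $O(q^{(d-2)N+\kappa})$ preimages in $\Omega(\F_q)$. Since $|\G(\F_q)|\asymp q^N$, the stated inequality follows.

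For the last assertion, take $S$ to be the image of $\G(\F_q)^d$. This gives the claim for $q\geq2C$, and the finitely many smaller $q$ affect only the implied constant.
\end{proof}

\section{On strongly dense free subgroups}\label{sec5}

In this section $k$ is uncountable.

\begin{proof}[Proof of Corollary \ref{generic}]
Write $Z=\bigcup_iZ_i$, with each $Z_i$ closed of codimension greater than $3r/2$. Let $w$ be a pair of non-commuting words. By Theorem \ref{main} the image of $w_\G$ is not contained in $Z_i$. So $w_\G^{-1}(Z_i)$ is a proper closed subvariety of $\G^d$. There are countably many choices of $w$ and $i$, and every non-commuting pair in $\rho(F)$ is the image of a non-commuting pair of words.
\end{proof}

We now show how this recovers the following theorem of \cite{bggt,bggt2}, by an argument that is the same for all types and all characteristics.

\begin{theorem}
Let $F$ be free of rank $2$ and let $\G$ be semisimple. For generic $\rho\in\Hom(F,\G)$, the group $\rho(F)$ is free of rank $2$ and strongly dense.
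\end{theorem}

\begin{proof}
We borrow two reductions from \cite[\S2, Steps 2 and 3]{bggt}, both of which rest on Borel's theorem. First, it suffices to treat simple $\G$. Second, for generic $\rho$ and all non-commuting words $w_1,w_2$, the Zariski closure of $\langle\rho(w_1),\rho(w_2)\rangle$ is a connected semisimple subgroup of rank $r$. A generic $\rho$ is also faithful, again by Borel's theorem.

It remains to exclude proper subgroups. Let $\M\neq\G$ be a connected semisimple subgroup containing a fixed maximal torus $T$. It is generated by $T$ and by the root subgroups for its root system $\Psi\subsetneq\Phi$. In particular there are only finitely many such $\M$, and
\[ \dim\G-\dim\M=|\Phi\setminus\Psi|. \]

Consider the real span of $\Phi\setminus\Psi$. It is stable under the reflections in the roots of $\Psi$, because these preserve both $\Phi$ and $\Psi$. It is stable under the reflections in all other roots, because it contains those roots. The Weyl group acts irreducibly, so this span is the whole space. The set $\Phi\setminus\Psi$ is also symmetric, and therefore has at least $2r$ elements.

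The pairs that lie in some conjugate of $\M$ form a constructible set of dimension at most $2\dim\M+\dim(\G/\M)$. Its closure $Z_\M$ thus has codimension at least
\[ \dim\G-\dim\M\geq2r>\tfrac32r. \]
Apply Corollary \ref{generic} to the union of the $Z_\M$.
\end{proof}

\end{document}
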